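\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\tC}{\widetilde{C}}
\newcommand{\bx}{\mathbf{x}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\cores}{cor}

\begin{document}
\title[Grunwald problems for metabelian groups]{Ramified Grunwald problems for metabelian groups and specialization in two parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
K\"onig showed that a one-parameter family of regular $G$-extensions specializes to solutions of certain Grunwald problems with inertia group $I$, provided it has a suitable rational branch point. We prove this conclusion unconditionally for every metabelian group $G$, every cyclic subgroup $I$ and every number field. One family realizes all local extensions with inertia group $I$, at all primes not dividing $|G|$. For groups of nilpotency class two and for metacyclic groups, one family solves every Grunwald problem away from $|G|$. These groups therefore have Hilbert-Grunwald dimension at most two, although many of them have no generic extension.
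\end{abstract}
\maketitle

\section{Introduction and statement of main results}

\textit{Grunwald problems}: Let $k$ be a number field and $G$ a finite group, and write $\Gamma_F$ for the absolute Galois group of a field $F$. A \emph{Grunwald problem} consists of a finite set $S$ of finite primes of $k$ and homomorphisms $\psi_p:\Gamma_{k_p}\to G$ for $p\in S$. A \emph{solution} is an epimorphism $\Gamma_k\to G$ whose restriction to each $\Gamma_{k_p}$ is conjugate to $\psi_p$. Thus we prescribe the completions together with the inertia and decomposition groups. The \emph{inertia group of $\psi_p$} is the image of the inertia subgroup.

Away from finitely many primes, solutions exist for iterated semidirect products of abelian groups (Harari \cite{Har}), for supersolvable groups (Harpaz and Wittenberg \cite{HW}) and, by recent work of Demeio \cite{Dem}, for all solvable groups. A stronger requirement is that the solutions be specializations of one fixed extension with few parameters. A regular extension of $k(t)$ suffices for unramified problems (D\`ebes and Ghazi \cite{DG}). It never suffices for all problems if $G$ has a non-cyclic abelian subgroup \cite{KLN}.

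K\"onig \cite{K} therefore considered \emph{one-parameter families of regular $G$-extensions}, that is, Galois extensions $E|k(s)(t)$ with group $G$ in which $k(s)$ is algebraically closed. Suppose such a family has a $k(s)$-rational branch point with inertia group $I$, decomposition group $D$ and $k$-regular residue extension. By \cite[Theorem 1.1]{K}, its specializations realize the inertia group $I$ with any decomposition groups $\langle I,x_p\rangle\le D$, outside a finite set of primes depending on the family. The hypothesis forces $\mu_{|I|}\subset k$ and $D\le C_G(I)$, and the existence of the family is assumed. K\"onig and Neftin \cite{KN1} later showed that if $G$ has a generic extension over $k$, then one extension of $k(s,t)$ solves all Grunwald problems outside a finite set. In their terminology, $G$ then has \emph{Hilbert-Grunwald dimension} at most $2$. Dimension $1$ is studied in \cite{KN2}.

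\textit{Main results and structure of the paper}: For metabelian groups we remove all hypotheses from K\"onig's theorem and allow every possible decomposition group. The following is a special case of Theorem \ref{main}.

\begin{theorem}\label{one}
Let $k$ be a number field, $G$ a finite metabelian group and $I\le G$ a cyclic subgroup. There is a one-parameter family $E|k(s)(t)$ of regular $G$-extensions with the following property. Let $(\psi_p)_{p\in S}$ be a Grunwald problem such that no $p\in S$ divides $|G|$, and each $\psi_p$ is unramified or has inertia group conjugate to $I$. Then infinitely many specializations $E_{s_0,t_0}|k$ solve it.
\end{theorem}

For several classes of groups, no condition on the inertia groups remains.

\begin{theorem}\label{all}
Let $k$ be a number field. Let $G$ be a direct product of finite groups, each of which is
\begin{itemize}
\item[a)] nilpotent of class at most $2$, or
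\item[b)] a group with an abelian normal subgroup and cyclic quotient of prime power order, or
\item[c)] metacyclic.
\end{itemize}
Then there is a one-parameter family $E|k(s)(t)$ of regular $G$-extensions whose specializations solve every Grunwald problem at primes not dividing $|G|$. In particular, $G$ has Hilbert-Grunwald dimension at most $2$ over $k$.
\end{theorem}

Theorem \ref{all} covers groups to which \cite{KN1} does not apply. Saltman's groups of class $2$ \cite{S84} have no generic extension over any number field. The groups $C_8$ and $Q_{16}$ have none over $\qq$ \cite{S82,GMS}. The theorem is sharp in two respects: one parameter does not suffice in general \cite{KLN}, and Wang's counterexample for $C_8$ shows that the primes dividing $|G|$ cannot be allowed in general.

For these solvable groups the mere existence of solution fields is known \cite{Dem}. The new assertion is that they all lie in one family. Theorem \ref{main} also applies to non-solvable groups. It gives the conclusion of Theorem \ref{one}, with some finite exceptional set, for any finite group $G$ and any cyclic $I$ with $[I,G]$ abelian, once $k$ contains a suitable number field. We do not obtain Theorem \ref{all} for all metabelian groups; see Section \ref{open}.

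Section \ref{pre} collects preliminaries. The families are constructed in Section \ref{fam}, and the theorems are deduced in Section \ref{hg}.

\textit{Ideas used in the proofs}: We work with many parameters and cut down to two at the end. The cutting uses approximation along plane curves, as in \cite{KN1}.

Let $M$ be an abelian normal subgroup of $G$. A $G$-extension can be multiplied by a generic cocycle with values in $M$. This is a form of the classical wreath product construction (cf.\ \cite{S82}), and it creates inertia inside $M$. To create inertia outside $M$, we multiply the induced $G/M$-extension by a cyclic character, and we must then lift the product back to $G$. The lift exists if certain elements are norms from the cyclic extension. We arrange this by taking the character to be a corestriction from a large field, an analogue of the splitting conditions of Scholz and Reichardt.

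The central point is Proposition \ref{twist}, which gives an explicit formula for the lift. The formula allows us to compute its ramified specializations and to repeat the operation. The process starts from a family built with the Magnus embedding and Hilbert's Theorem 90.

\section{Prerequisites}\label{pre}

\subsection{Families and their specializations}
All fields have characteristic zero and all homomorphisms are continuous. We fix embeddings $\overline k\subset\overline{k}_p$, so that $\Gamma_{k_p}\subset\Gamma_k$.

A \emph{family} for $G$ is a homomorphism $\varphi:\Gamma_K\to G$, where $K$ is a rational function field over $k$ in finitely many variables. It is \emph{regular} if $\varphi(\Gamma_{K\overline k})=G$. A \emph{model} is a smooth $k$-variety $Y$ with function field $K$ over which $\varphi$ is unramified. We tacitly shrink $Y$ so that all finite $\Gamma_K$-sets, tori and points of tori under consideration extend over $Y$. They can then be specialized at any point $a\in Y(F)$, where $F\supset k$. In particular we obtain $\varphi_a:\Gamma_F\to G$, defined up to conjugacy.

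Let $F\supset k$ be complete under a discrete valuation. We say that $\varphi$ \emph{attains} $\psi:\Gamma_F\to G$ if $\psi$ is conjugate to $\varphi_a$ for some $a\in Y(F)$. The fibres of finite \'etale covers are locally constant on $Y(F)$, and non-empty open subsets of $Y(F)$ are Zariski dense. Hence this notion does not depend on $Y$. For the same reason, a requirement on $a$ that concerns only such fibres, or asks that certain functions be units, can still be met after shrinking $Y$. We use this without further comment.

Hilbert's irreducibility theorem is compatible with weak approximation on affine space \cite{Ek}. This gives the following lemma.

\begin{lemma}\label{hit}
If a regular family attains $\psi_p$ for each $p$ in a finite set $S$, then its specializations at $k$-points include infinitely many distinct solutions of $(\psi_p)_{p\in S}$.
\end{lemma}

Let $n$ be a multiple of $|G|$, let $p\nmid n$, and let $\pi$ be a uniformizer of $k_p$. Put $\delta_\pi(\gamma)=\gamma(\pi^{1/n})/\pi^{1/n}$. Every $\psi:\Gamma_{k_p}\to G$ factors through $\Gal(k_p^{ur}(\pi^{1/n})|k_p)=\mu_n\rtimes\widehat\zz$. Therefore
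\begin{equation}\label{tame}
\psi(\gamma)=\iota(\delta_\pi(\gamma))\,\psi_0(\gamma),\qquad \psi_0(\gamma)\iota(\zeta)\psi_0(\gamma)^{-1}=\iota(\gamma\zeta),
\end{equation}
where $\psi_0$ is unramified and $\iota:\mu_n\to G$ is a homomorphism onto the inertia group. Conversely, any such pair $(\iota,\psi_0)$ defines a homomorphism.

\subsection{Kummer classes and generic classes}
Fix $n\ge1$. For an \'etale $K$-algebra $A$, let $P_A=R_{A/K}\mathbb G_m$. Such tori are called quasi-trivial, and they are $K$-rational. For $u\in A^\times$, the set
\[V_u=\{v\in P_A(\overline K): v^n=u\}\]
is a torsor under $P_A[n]$. By Hilbert's Theorem 90, every torsor under $P_A[n]$ has this form.

Let $B$ be a finite $\Gamma_K$-module killed by $n$. A class in $H^1(K,B)$ is \emph{Kummer, with algebra $A$}, if it equals $f_*[V_u]$ for some $u\in A^\times$ and some equivariant homomorphism $f:P_A[n]\to B$. Images of Kummer classes are Kummer. So are sums, with the product of the algebras.

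Let $\Sigma$ be a non-empty finite $\Gamma_K$-set, and let $A'$ be the \'etale algebra corresponding to $\Sigma\times\Hom(\mu_n,B)$. There is an equivariant surjection
\[P_{A'}[n]\to B,\qquad \eta\mapsto\sum_{(\sigma,\lambda)}\lambda(\eta(\sigma,\lambda)).\]
For a point $h$ of $P_{A'}$, let $\beta(h)$ be the image of $[V_h]$. When $h$ is the generic point, we call $\beta(h)$ the \emph{generic class of $B$ relative to $\Sigma$}. It is defined over the purely transcendental extension $K'=K(P_{A'})$. When $\Sigma$ is a point, we omit it from the terminology.

\begin{lemma}\label{generic}
The generic class has the following properties.
\begin{itemize}
\item[a)] Its restriction to $\Gamma_{\overline KK'}$ is a homomorphism onto $B$.
\item[b)] Its specializations above a point $a\in Y(F)$ form a subgroup of $H^1(F,B)$. If $(\sigma,\lambda)$ has stabilizer $\Gamma_{F'}$ in $\Gamma_F$, this subgroup contains $\cores_{F'/F}\lambda_*H^1(F',\mu_n)$.
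\item[c)] Let $F=k_p$ with $p\nmid n$, and suppose that $B$ and $\Sigma$ are unramified at $a$. Then the subgroup contains all unramified classes. If moreover $\Sigma$ is a point, it is all of $H^1(k_p,B)$.
\item[d)] Suppose that $B$ is cyclic and has trivial Galois action over every factor of $A$. Let $\Sigma=V_u$ with $u\in A^\times$, and let $K'_{\cT}$ be the \'etale algebra of a torsor $\cT$ representing the generic class. Then $u$ is a norm from $A\otimes K'_{\cT}$ to $A\otimes K'$.
\end{itemize}
\end{lemma}

\begin{proof}
Part a) is Kummer theory on a split torus, and b) is Shapiro's lemma.

The first claim of c) holds because $H^1(\widehat\zz,-)$ is right exact on finite modules. An arbitrary cocycle restricts on inertia to an equivariant map $\lambda:\mu_n\to B$, and subtracting $\lambda\circ\delta_\pi$ makes it unramified. So the second claim follows from b).

In d), the generic class is a corestriction from $A'\otimes K'$, and $u$ is an $n$-th power in $A\otimes A'$. By the projection formula, the cyclic algebra over $A\otimes K'$ defined by $\cT$ and $u$ splits. This means that $u$ is a norm.
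\end{proof}

In the situation of d), let $u'_0$ have norm $u$, and let $\sigma$ generate $B$. The \emph{generic element of norm $u$} is $u'_0\,\sigma(z)/z$, where $z$ is the generic point of the quasi-trivial torus attached to $A\otimes K'_{\cT}$. Adjoining $z$ is again a purely transcendental extension. By Hilbert's Theorem 90, this element specializes, above any given point, to every element of norm $u$.

\subsection{A lemma on tori}
The next lemma uses the flasque resolutions of Colliot-Th\'el\`ene and Sansuc \cite{CTS}. It allows us to do without roots of unity in $k$.

\begin{lemma}\label{tori}
Let $\ell$ be a prime and $T$ a $\qq$-torus split by $L=\qq(\mu_{\ell^a})$. There is an exact sequence $1\to T'\to P\to T\to1$ of tori split by $L$, with $P$ quasi-trivial, such that $P\to T$ is surjective on $\qq$-points and on $\qq_p$-points for all $p\neq\ell$.
\end{lemma}

\begin{proof}
Let $\Delta=\Gal(L|\qq)$. Choose a permutation lattice mapping to the cocharacter lattice of $T$, surjectively on the invariants of every subgroup of $\Delta$. This defines $P\to T$. The cocharacter lattice $N$ of the kernel $T'$ has $H^1(\Delta',N)=0$ for all $\Delta'\le\Delta$. For each place $v\ne\ell$ the decomposition group $\Delta_v$ is cyclic, so $H^1(\qq_v,T')\cong\widehat H^{-1}(\Delta_v,N)=0$.

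Let $J$ be the id\`ele group of $L$. By Tate-Nakayama theory \cite{Tate}, the map
\[\widehat H^i(\Delta,N\otimes J)\to\widehat H^i(\Delta,N\otimes J/L^\times)\]
is identified with the corestriction $\bigoplus_v\widehat H^{i-2}(\Delta_v,N)\to\widehat H^{i-2}(\Delta,N)$. Since $\Delta_\ell=\Delta$, this map is surjective for $i=0$. By the vanishing above, it is injective for $i=1$. Hence $H^1(\qq,T')=H^1(\Delta,N\otimes L^\times)=0$.
\end{proof}

\section{Families of regular Galois extensions}\label{fam}

\subsection{Reduction to two parameters}
The following proposition lets us adjoin parameters freely. Its proof combines the approximation idea of \cite{KN1} with the known relation between tame twists and fixed points (cf.\ \cite{Hart,Gil}).

\begin{prop}\label{two}
For every regular family $\varphi$ for $G$, there is a one-parameter family $E|k(s)(t)$ of regular $G$-extensions which attains, at every prime of $k$, everything that $\varphi$ attains.
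\end{prop}

\begin{proof}
Put $n=|G|$. Describe $\varphi$ by the monic minimal polynomial, with coefficients in $O_k[t_1,\dots,t_m]$, of a primitive element. Let $\Delta$ be its discriminant, and take $Y=\{\Delta\ne0\}\subset\mathbb A^m$. Let $X$ be a smooth projective model of the extension field, with its right $G$-action, containing the $G$-cover of $Y$. Call $z\in X(\overline F)$ a \emph{$\psi$-point} if $\gamma z=z\psi(\gamma)$ for all $\gamma\in\Gamma_F$. Then $\varphi_a$ is conjugate to $\psi$ if and only if there is a $\psi$-point above $a$.

\textit{Step 1: Finitely many types.} A \emph{type} is a pair $(\iota,Z)$, where $\iota:\mu_n\to G$ is a homomorphism and $Z$ is a connected component of the fixed locus of $\iota(\mu_n)$ in $X_{\overline k}$. There are finitely many types. Each $Z$ is smooth, hence integral. To a type we attach the open subgroup
\[D=\{(g,\gamma)\in G\times\Gamma_k:\ \gamma Z=Zg,\ \ g\iota(\zeta)g^{-1}=\iota(\gamma\zeta)\text{ for all }\zeta\in\mu_n\}.\]

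Spread $X$ out. For almost all $p$, the geometric components of the fixed loci correspond bijectively to those of their reductions. Suppose that $\varphi$ attains $\psi=\iota(\delta_\pi)\psi_0$ at such a prime. The reduction $\overline z$ of a $\psi$-point is fixed by inertia, hence by $\iota(\mu_n)$, and it satisfies $\gamma\overline z=\overline z\psi_0(\gamma)$. For the component through $\overline z$ we get
\begin{equation}\label{type}
(\psi_0(\gamma),\gamma)\in D\quad\text{for all }\gamma\in\Gamma_{k_p}.
\end{equation}

\textit{Step 2: An arc for each type.} Let $V^0$ be the free locus of a non-zero faithful representation of $G$ over $k$. The group $D$ acts semilinearly on $W=Z\times V^0_{\overline k}$ by $w\mapsto\gamma(w)g^{-1}$. The quotient $W/D$ is a geometrically integral variety over a number field, and $W\to W/D$ is a connected pro-\'etale Galois cover with group $D$. By Bertini's theorem, $W/D$ contains a curve whose preimage is integral. Let $\kappa$ be its function field. We obtain $\psi_\kappa:\Gamma_\kappa\to G$ and a $\psi_\kappa$-point $z\in Z(\overline\kappa)$ such that $\gamma\mapsto(\psi_\kappa(\gamma),\gamma|_{\overline k})$ maps $\Gamma_\kappa$ onto $D$.

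Over $F=\kappa((\pi))$, put $\psi=\iota(\delta_\pi)\psi_\kappa$. Then $z$ is a $\psi$-point modulo the maximal ideal $\mathfrak m$ of a finite Galois extension $L|F$ splitting $\psi$. Since $X$ is smooth, the lifts of a $\psi$-point from $O_L/\mathfrak m^i$ to $O_L/\mathfrak m^{i+1}$ form an affine space in characteristic zero. The finite group $\Gal(L|F)$ acts on it by $z'\mapsto\gamma(z')\psi(\gamma)^{-1}$, and therefore has a fixed point. In the limit we get a $\psi$-point in $X(L)$. The $\psi$-points are the $F$-points of a smooth twist of $X$, so they are Zariski dense. Thus $\varphi$ attains $\psi$.

\textit{Step 3: Almost all primes.} For each type, choose an irreducible $f\in O_k[s,t]$ such that the curve $f=0$ has function field $\kappa$. After translations, these curves are distinct. The completion of $k(s,t)$ at $f$ is $\kappa((f))$. By weak approximation there is $a\in Y(k(s,t))$ such that $\varphi_a$ restricts, over each of these completions, to the corresponding $\iota(\delta_f)\psi_\kappa$. The type $(1,X)$ has $D=G\times\Gamma_k$, so $\varphi_a$ is regular.

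Fix a type. Choose a finite Galois extension $k'|k$ containing $\mu_n$ with $1\times\Gamma_{k'}\subset D$, and put $\overline D=D/(1\times\Gamma_{k'})$. The map $\Gamma_\kappa\to\overline D$ defines a cover of the curve $f=0$ which is geometrically integral over $k'$. Henselization and completion have the same absolute Galois group. Hence this cover extends to an \'etale neighbourhood of the generic point of the curve, with residue field $\kappa$, on which the formula $\varphi_a=\iota(\delta_f)\psi_\kappa$ holds. Spread these data out.

Let $p$ be large, and let $\psi=\iota(\delta_\pi)\psi_0$ satisfy \eqref{type}. By Weil's bound, any preassigned dense open subset of the curve has a point over the residue field of $p$ whose Frobenius in $\overline D$ is $(\psi_0(\mathrm{Frob}_p),\mathrm{Frob}_p)$. By Hensel's lemma, it lifts to a point $b\in O_p^2$ of the neighbourhood with $f(b)=\pi$. Then $\varphi_{a(b)}$ is conjugate to $\psi$.

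If the open subset is small enough, the valuations of $\Delta(a(b))$ and of the coordinates of $a(b)$ equal the orders of the corresponding functions along $f=0$. They are thus independent of $p$. This bounds the sizes of the roots of the specialized polynomial, and their mutual distances from below, by fixed powers of $|\pi|$. Moreover, $G$ permutes the roots by fixed polynomials over $k[t_1,\dots,t_m,1/\Delta]$. Krasner's lemma therefore applies uniformly. There are an integer $N$ and a finite set $S_1$ such that, for $p\notin S_1$ and every $\psi$ attained by $\varphi$, a point $b$ as above exists and $\varphi$ specializes to $\psi$ on all of $a(b)+\pi^NO_p^m$.

\textit{Step 4: The remaining primes.} Let $f_0$ be the product of the polynomials $f$, and put
\[a'=a+f_0^Nc,\qquad c\in O_{k,S_1}[s,t]^m.\]
After enlarging $N$, the family $\varphi_{a'}$ has the same restrictions to the fields $\kappa((f))$ as $\varphi_a$, so it is regular. By Step 3, it has the required property at all $p\notin S_1$, whatever $c$ is.

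At each $p\in S_1$ there are only finitely many homomorphisms $\Gamma_{k_p}\to G$. By interpolation at finitely many points, $\varphi_{a'}$ attains all those attained by $\varphi$ whenever $c$ lies in a certain non-empty open set of tuples of bounded degree over $k_p$. Since $O_{k,S_1}$ is dense in $\prod_{p\in S_1}k_p$, one $c$ works for all $p\in S_1$.

Finally, by Bertini's theorem we may choose affine coordinates so that $\varphi_{a'}$ is still regular with group $G$ on the line $s=0$. Then $k(s)$ is algebraically closed in the extension $E$ defined by $\varphi_{a'}$.
\end{proof}

\subsection{A starting family}
We need a family whose cocycles are Kummer, and which attains all unramified homomorphisms.

\begin{prop}\label{start}
Let $\Pi$ be a finite group of exponent dividing $n$. Let $M$ be an abelian normal subgroup with $\Pi/M$ abelian. There are a regular family $\Phi:\Gamma_K\to\Pi$ and a finite Galois extension $L|K$ with $\Phi(\Gamma_L)\subset M$ such that the following hold.
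\begin{itemize}
\item[a)] Let $B$ be a finite $\Pi/M$-module killed by $n$, and let $\xi\in Z^1(\Pi,B)$. Then $\xi\circ\Phi$ is Kummer, with an algebra that is a product of fields between $L$ and $L(\mu_n)$.
\item[b)] For $p\nmid n$, every unramified homomorphism $\Gamma_{k_p}\to\Pi$ is attained at a point where $L|K$ is unramified.
\end{itemize}
\end{prop}

\begin{proof}
In this proof we write tori additively.

\textit{Step 1: Auxiliary tori.} Let $\ell^a$ exactly divide $n$. The $n$-torsion of $R_{\qq(\mu_{\ell^a})/\qq}\mathbb G_m$ maps onto the constant group $\zz/\ell^a$. Divide this torus by the kernel of that map, and take the product over $\ell$. We obtain a quasi-trivial $\qq$-torus $P_0$ and a factorization of multiplication by $n$ as
\[P_0\longrightarrow Q\stackrel{\nu}{\longrightarrow}P_0,\qquad\ker\nu=\zz/n.\]
Let $\mathbf e\in Q(\qq)$ be the element $1\in\zz/n$.

Apply Lemma \ref{tori} to the factors of $Q$, and then to the resulting kernels. This gives quasi-trivial tori $P_1\to Q$ and $P_2\to T'=\ker(P_1\to Q)$, and a lift $\mathbf e_1\in P_1(\qq)$ of $\mathbf e$. For a rational prime $p\nmid n$, the torsion point $\mathbf e$ lifts to $P_1(\zz_p)$, by Lang's theorem and Hensel's lemma. That lift differs from $\mathbf e_1$ by the image of a point of $P_2(\qq_p)$. We write $\overline y$ for the image in $Q$ of a point $y$ of $P_1$.

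\textit{Step 2: An abelian extension.} For each $d\geq 0$ we construct a regular family $\rho:\Gamma_K\to H=(\zz/n)^d$, with associated field $L$, and points $y\in P_1(L)$ and $x_1,\dots,x_d\in P_0(L)$. Writing $\sigma_1,\dots,\sigma_d$ for the standard generators of $H$, we require
\begin{equation}\label{rel}
N_{L/K}(\overline y)=\mathbf e,\qquad \nu(\overline y)=\sum_{i=1}^d(\sigma_i^{-1}-1)x_i.
\end{equation}
We also require that, for $p\nmid n$, every unramified $\Gamma_{k_p}\to H$ be attained at a point where $y$ and all $x_i$ are units.

For $d=0$, take $K=k(P_2)$ and let $y$ be $\mathbf e_1$ plus the image of the generic point. Step 1 gives the requirements.

To pass from $d$ to $d+1$, regard $u=(y,x_1,\dots,x_d)$ as an invertible element of an \'etale $K$-algebra. Let $\chi$ be the generic class of the constant module $\zz/n$ relative to $V_u$, and extend $K$ and $L$ accordingly. By Lemma \ref{generic}a), the pair $(\rho,\chi)$ is regular. Let $L'$ be its field. By Lemma \ref{generic}d), we may adjoin generic elements $y',x_i'$ over $L'$ with norms $y,x_i$ to $L$. The point
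\[\nu(\overline{y'})-\sum_{i=1}^d(\sigma_i^{-1}-1)x'_i\in P_0(L')\]
has norm $0$ to $L$. By Hilbert's Theorem 90, it equals $(\sigma_{d+1}^{-1}-1)x'_{d+1}$ for some $x'_{d+1}$. Add to $x'_{d+1}$ the generic point of $R_{L/K}P_0$, so that it specializes to every solution of this equation. Then \eqref{rel} holds for $d+1$.

At a $k_p$-point where $\rho$ is unramified and $u$ is a unit, the set $V_u$ is unramified. By Lemma \ref{generic}c), $\chi$ specializes there to any unramified character. Units are cohomologically trivial in unramified extensions, so $y'$ and all $x'_i$ can then be specialized to units. This completes the induction.

\textit{Step 3: The lift to $\Pi$.} Let $g_1,\dots,g_d$ generate $\Pi$, and put $\Lambda=(\zz/n)[H]$. Let $\mathcal F$ be the free group of rank $d$, and let $R=\ker(\mathcal F\to H)$. The Magnus embedding \cite{Mag}, reduced modulo $n$, identifies $\mathcal F/[R,R]R^n$ with
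\[W=\Big\{(v,h)\in\Lambda^d\rtimes H:\ \sum_iv_i(\sigma_i-1)=h-1\Big\}.\]
It sends the $i$-th generator to the pair formed by the $i$-th basis vector and $\sigma_i$. Since $R$ maps into $M$, the map $\mathcal F\to\Pi$ factors through $W$.

Let $\Gamma_K$ act on $\zz[H]$ through $\rho$. For an $L$-point $x$ of a torus, put $\widehat x=\sum_{h\in H}h(x)\otimes h$. This element is $\Gamma_K$-invariant, and $\widehat{\sigma^{-1}x}=\widehat x\sigma$. Choose $X_i\in Q(\overline K)\otimes\zz[H]$ with $\nu(X_i)=\widehat{x_i}$. By \eqref{rel}, the element
\[\widehat{\overline y}-\sum_iX_i(\sigma_i-1)\]
lies in $\Lambda$ and has augmentation $1$. After changing the $X_i$ by elements of $\Lambda$, it equals $1$. The cocycles $v_i(\gamma)=X_i-\gamma X_i\in\Lambda$ then satisfy
\[\sum_i v_i(\gamma)(\sigma_i-1)=\rho(\gamma)-1.\]
So $(v,\rho)$ is a homomorphism $\Gamma_K\to W$. Each $v_i$ is Kummer, being up to sign the image of $[V_{x_i}]$.

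Let $\eta$ represent the generic class of $\ker(W\to H)$ relative to the $\Gamma_K$-set $H$. By Lemma \ref{generic}a), $(v+\eta,\rho)$ is a regular family for $W$. Let $\Phi$ be its image in $\Pi$.

For $\xi$ as in a), the cocycle $(v,h)\mapsto\sum v_i\xi(g_i)$ on $W$ agrees with the inflation of $\xi$ on generators. Hence $\xi\circ\Phi=\sum(v_i+\eta_i)\xi(g_i)$. All the algebras involved are $L$-algebras split by $L(\mu_n)$, which proves a).

For b), lift the given homomorphism to an unramified $\psi:\Gamma_{k_p}\to W$. By Step 2, choose a point where $\rho$ agrees with the projection of $\psi$ and the $x_i$ are units. There $(v,\rho)$ is unramified, so it differs from $\psi$ by an unramified cocycle. By Lemma \ref{generic}c), $\eta$ specializes to the class of this cocycle.
\end{proof}

\subsection{Adding inertia groups}\label{adding}
From now on $n=|G|^2$. We first treat inertia inside an abelian normal subgroup.

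\begin{lemma}\label{abelian}
Let $\varphi$ be a family for $G$ and $N$ an abelian normal subgroup, on which $\Gamma_K$ acts by conjugation through $\varphi$. Let $\eta$ represent the generic class of $N$, and put $\varphi'=\eta\varphi$.
\begin{itemize}
\item[a)] If $\varphi$ is regular modulo $N$, then $\varphi'$ is regular.
\item[b)] Suppose $\varphi$ attains $\psi:\Gamma_{k_p}\to G$. Then $\varphi'$ attains $\lambda(\delta_\pi)\psi$ for every $\lambda:\mu_n\to N$ that is equivariant with respect to $\psi$. In particular it attains $\psi$.
\end{itemize}
\end{lemma}

\begin{proof}
Apply Lemma \ref{generic}a) and b). Cohomologous cocycles give conjugate homomorphisms.
\end{proof}

Now let $M$ be an abelian normal subgroup of $G$, and let
\[C_1\supset C_2\supset\dots\supset C_r\]
be non-trivial cyclic \emph{central} subgroups of $G/M$. We write $M$ additively, except in products taken in $G$. Let $e_j$ be the largest divisor of $|G|$ composed of primes dividing $|C_j|$. Put
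\[n_j=e_j^2,\qquad \tC_j=\zz/n_j,\qquad U_j=\{a\in(\zz/n_j)^\times: a\equiv1\bmod|C_j|\}.\]
Let $U=\prod_jU_j$ and $\Pi=G\times U$. The exponent of $\Pi$ divides $n$. The factor $U$ will account for the action of Frobenius on inertia.

Choose surjections $\tC_j\to C_j$, and let $\varepsilon:\tC_{\ge j}=\tC_j\times\dots\times\tC_r\to C_j$ be their product. Through $\varepsilon$, the group $\tC_{\ge j}$ acts on $M$. Define
\[\Omega_j=\{\text{homomorphisms }\iota:\tC_{\ge j}\to G\text{ lifting }\varepsilon\},\qquad B_j=Z^1(\tC_{\ge j},M).\]

Let $J\le G$ be a cyclic group of order dividing $n_j$ that maps onto $C_j$. Such groups exist. For $i\ge j$, each element of $C_i$ has a lift in $J$ of order dividing $n_i$. Every lift of a generator of $C_j$ generates $J$. Hence
\begin{equation}\label{extend}
\text{there is }\iota\in\Omega_j\text{ with }\iota(\tC_{\ge j})=\iota(\tC_j)=J.
\end{equation}
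In particular $\Omega_j$ is non-empty, and so it is a torsor under $B_j$, via $(b\iota)(z)=b(z)\iota(z)$.

The group $\Pi$ acts on $\Omega_j$ by $((g,a)\iota)(z)=g\,\iota(a^{-1}z)g^{-1}$, and on $B_j$ by the same formula. The action on $B_j$ factors through $\Pi/M$, in which $C_j$ is central. Thus a family $(\varphi,\omega):\Gamma_K\to G\times U$ defines a class
\[\xi_j(\varphi,\omega)=[\Omega_j]\in H^1(K,B_j).\]
Restriction to $\tC_{\ge j+1}$ maps $\xi_j$ to $\xi_{j+1}$. We set $\tC_{\ge r+1}=0$.

Fix a finite set $S_0$ of primes containing the divisors of $|G|$. We say that $(\varphi,\omega)$ satisfies $(\mathrm K_j)$ if it is regular and there is an \'etale $K$-algebra $A$ such that:
\begin{itemize}
\item $\omega$ is trivial over every factor of $A$, and $\xi_j(\varphi,\omega)$ is Kummer with algebra $A$;
\item for $p\notin S_0$, every unramified $\Gamma_{k_p}\to\Pi$ is attained at a point where $A$ is unramified.
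\end{itemize}

\begin{prop}\label{twist}
Let $j\le r$, and let $(\varphi,\omega)$ satisfy $(\mathrm K_j)$. Over a purely transcendental extension of $K$, there is a family $(\varphi',\omega)$ satisfying $(\mathrm K_{j+1})$ which attains everything that $(\varphi,\omega)$ attains. Moreover, for $p\notin S_0$, the family $\varphi'$ attains every $\psi:\Gamma_{k_p}\to G$ whose inertia group has order dividing $n_j$ and maps onto $C_j$.
\end{prop}

\begin{proof}
Write $P=P_A$ and $\xi_j=f_*[V_u]$. We may assume that $f$ is surjective. To arrange this, add to $A$ copies of the splitting field of $(\varphi,\omega)$ and $\mu_n$, with $u=1$ in these factors. This preserves $(\mathrm K_j)$. The equality of classes gives a Galois equivariant surjection
\[\theta:V_u\to\Omega_j,\qquad\theta(\eta v)=f(\eta)\theta(v)\quad(\eta\in P[n]).\]

\textit{Step 1: New parameters.} We make three purely transcendental extensions, and continue to call the base field $K$.
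\begin{itemize}
\item[(i)] Twist $V_u$ by a torsor representing the generic class of $\ker f$. The result is again a $P[n]$-torsor with a map $\theta$ as above. Changing $u$, we denote it again by $V_u$.
\item[(ii)] Let $\Gamma_K$ act on $\tC_j$ through $\omega$. Let $\cT$ be a torsor representing the generic class of $\tC_j$ relative to $V_u$.
\item[(iii)] Let $u'\in(A\otimes K_{\cT})^\times$ be the generic element of norm $u$, which exists by Lemma \ref{generic}d). We view it as an equivariant map $u':\cT\to P(\overline K)$ with $\prod_\tau u'(\tau)=u$.
\end{itemize}

\textit{Step 2: The new family.} A \emph{frame} is a pair $\bx=(\tau,w)$, where $\tau\in\cT$ and $w:\cT\to P(\overline K)$ satisfies $w^n=u'$. The frames form the finite $\Gamma_K$-set $\cT\times V_{u'}$. Put $\iota_w=\theta(\prod_{\tau'}w(\tau'))\in\Omega_j$.

Any other frame is uniquely of the form $\bx'=(\tau+d,\eta w)$, with $d\in\tC_j$ and $\eta:\cT\to P[n]$. For $c\in\tC_j$, put
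\[b_c=f(\eta(\tau+c))\in B_j,\qquad b=\sum_cb_c,\qquad m(\tau,\eta)=\sum_cb_c(c)\in M.\]
Then $\iota_{\eta w}=b\,\iota_w$. Summing the cocycle relations $b_c(c)=b_c(d)+\varepsilon(d)b_c(c-d)$ gives
\[m(\tau,\eta)=b(d)+\varepsilon(d)\,m(\tau+d,\eta).\]
Hence the following two elements of $G$ are equal, and we define
\begin{equation}\label{alpha}
\alpha(\bx,\bx')=m(\tau,\eta)^{-1}\,\iota_{\eta w}(d)=\iota_w(d)\,m(\tau+d,\eta)^{-1}.
\end{equation}
For a third frame $\bx''=(\tau+d+d',\eta'\eta w)$, the two expressions give
\begin{align*}
\alpha(\bx,\bx')\alpha(\bx',\bx'')
&=m(\tau,\eta)^{-1}\,\iota_{\eta w}(d+d')\,m(\tau+d+d',\eta')^{-1}\\
&=m(\tau,\eta)^{-1}m(\tau,\eta')^{-1}\,\iota_{\eta'\eta w}(d+d')=\alpha(\bx,\bx'').
\end{align*}
Since $f$ and $\theta$ are equivariant, we also have $\alpha(\gamma\bx,\gamma\bx')=\varphi(\gamma)\alpha(\bx,\bx')\varphi(\gamma)^{-1}$. Therefore
\[\varphi'(\gamma)=\alpha(\bx,\gamma\bx)\,\varphi(\gamma)\]
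is a homomorphism $\Gamma_K\to G$. Replacing $\bx$ by $\bx'$ conjugates it by $\alpha(\bx',\bx)$. The construction involves only finite Galois sets, so it commutes with specialization. We may thus compute a specialization of $\varphi'$ with any frame of the specialized data.

\textit{Step 3: Old specializations survive.} Take a point of the original model over a complete field $F$, and lift it arbitrarily in (i). In (ii), make $\cT$ trivial, with a rational point $\tau$. In (iii), let $u'$ be $u$ at $\tau$ and $1$ elsewhere. Choose $w$ equal to $1$ outside $\tau$. For $\bx'=\gamma\bx$ we then have $d=0$ and $m(\tau,\eta)=b_0(0)=0$. So $\varphi'$ and $\varphi$ have the same specialization.

Apply this to $F=K_0\overline k((\pi))$, where $K_0$ is the original base field, and to the generic point. We find that $(\varphi',\omega)$ has a surjective specialization over a field containing $\overline k$. Hence it is regular.

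\textit{Step 4: The class stays Kummer.} Fix a frame $\bx=(\tau,w)$, and define
\[f':P[n]^{\cT}\to B_j,\qquad f'(\eta)=\sum_c\varepsilon(c)f(\eta(\tau+c)).\]
Let $\gamma\in\Gamma_K$, and write $\gamma\bx=(\tau+d,\eta w)$. Denote by $\gamma*$ the actions defined by $(\varphi',\omega)$. On $B_j$ we have $\gamma*=\varepsilon(d)\gamma$. Since $\gamma(\tau+c)=\tau+d+\gamma c$ and $\varepsilon(\gamma c)=\varepsilon(c)$, we get $f'(\gamma\eta')=\varepsilon(d)\gamma f'(\eta')$ for all $\eta'$. So $f'$ is equivariant for the new action.

On $\Omega_j$, the element $\gamma*\iota_w$ is the conjugate of $\gamma\iota_w=\iota_{\eta w}$ by $\alpha(\bx,\gamma\bx)$. The image of $\iota_{\eta w}$ is abelian, so \eqref{alpha} gives $\gamma*\iota_w=m^{-1}\iota_{\eta w}m$, where $m=m(\tau,\eta)$. This differs from $\iota_w$ by the cocycle
\[z\mapsto(\varepsilon(z)-1)m+b(z).\]
As $\tC_{\ge j}$ is abelian, we have $(\varepsilon(z)-1)b_c(c)=(\varepsilon(c)-1)b_c(z)$. The cocycle therefore equals $\sum_c\varepsilon(c)b_c=f'(\eta)$. We conclude that
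\[\xi_j(\varphi',\omega)=f'_*[V_{u'}].\]
So $\xi_j(\varphi',\omega)$, and with it $\xi_{j+1}(\varphi',\omega)$, is Kummer with algebra $A\otimes K_{\cT}$. At the points of Step 3, this algebra is a product of copies of $A$. Hence $(\mathrm K_{j+1})$ holds.

\textit{Step 5: The new ramified specializations.} Let $\psi=\iota_p(\delta_\pi)\psi_0$ be as in the statement, written as in \eqref{tame}. Let $J$ be its inertia group and $q$ the norm of $p$. Choose $\iota$ as in \eqref{extend}, and choose $\lambda:\mu_n\to\tC_j$ with $\iota\circ\lambda=\iota_p$.

Frobenius acts on $J$ through $\psi_0$ by the $q$-th power. Since $C_j$ is central, $q\equiv1\bmod|C_j|$. So there is an unramified $\omega_0:\Gamma_{k_p}\to U$ sending Frobenius to $q$ in each $U_i$ with $i\ge j$. By $(\mathrm K_j)$, choose a point where $(\varphi,\omega)$ specializes to $(\psi_0,\omega_0)$ and $A$ is unramified. At this point, $\Gamma_{k_p}$ fixes both $\iota$ and $\lambda$. We lift the point in three stages.
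\begin{itemize}
\item[(i)] The fibre $\theta^{-1}(\iota)$ is a torsor under the unramified module $\ker f$. By Lemma \ref{generic}c), we can make it trivial. Then there is $v\in P(k_p)$ with $v^n=u$ and $\theta(v)=\iota$.
\item[(ii)] The pair $(v,\lambda)$ is Galois invariant. By Lemma \ref{generic}b), we can arrange that $\cT$ has a point $\tau$ with $\gamma\tau=\tau+\lambda(\delta_\pi(\gamma))$.
\item[(iii)] Let $u'$ be the constant function $v^{n/n_j}$, which has norm $v^n=u$.
\end{itemize}

Take for $w$ a constant function with $w^{n_j}=v$. Then $\gamma w=\eta w$, where $\eta$ is constant and $\eta^{n_j}=1$. So $\iota_w=\iota_{\eta w}=\iota$, and all the $b_c$ equal $b_0$.

The cocycle $b_0$ is killed by $n_j$ and by $|G|$, hence by $e_j$. The homomorphisms $\iota$ and $b_0\iota$ both kill $e_j\tC_j$, so $b_0(c)$ depends only on $c$ modulo $e_j$. Since $n_j=e_j^2$, it follows that $m(\tau,\eta)=\sum_cb_0(c)=0$. The specialization of $\varphi'$ is therefore
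\[\gamma\mapsto\iota(\lambda(\delta_\pi(\gamma)))\,\psi_0(\gamma)=\psi(\gamma).\qedhere\]
\end{proof}

\section{Problems of Hilbert-Grunwald type}\label{hg}

\subsection{Main result}
Let $G$ be a finite group and $M$ an abelian normal subgroup. Let $C_1\supset\dots\supset C_r$ be non-trivial cyclic central subgroups of $G/M$, where $r\ge0$. Call $\psi:\Gamma_{k_p}\to G$ \emph{allowed} if its inertia group either maps onto one of the $C_j$, or lies in some abelian normal subgroup of $G$. No condition is placed on the decomposition group.

\begin{theorem}\label{main}
Let $k$ be a number field, and assume one of the following.
\begin{itemize}
\item[a)] The group $G/M$ is abelian.
\item[b)] The field $k$ contains a certain number field $k_0$, depending only on $G$.
\item[c)] We have $r=0$, and $G$ is a regular Galois group over $k$.
\end{itemize}
Then there are a one-parameter family $E|k(s)(t)$ of regular $G$-extensions and a finite set $S_0$ of primes with the following property. Every Grunwald problem $(\psi_p)_{p\in S}$ with $S\cap S_0=\emptyset$ and all $\psi_p$ allowed is solved by infinitely many specializations $E_{s_0,t_0}|k$. In case a), one may take for $S_0$ the set of primes dividing $|G|$.
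\end{theorem}

\begin{proof}
We use the notation of Section \ref{adding}. We first find a family $(\varphi,\omega)$ for $\Pi$ satisfying $(\mathrm K_1)$.

In case a), this is Proposition \ref{start}, applied to the cocycle $\Pi\to B_1$ defined by a point of $\Omega_1$. Here $S_0$ is the set of primes dividing $|G|$.

In case c), $\Pi=G$ and $B_1=0$. Any regular $G$-extension of $k(s)$ will do, since it attains all unramified homomorphisms at almost all primes \cite[Theorem 1.2]{DG}.

In case b), Riemann's existence theorem gives a $\Pi$-extension $L|\overline\qq(s)$. For a suitable power $A$ of $L$ there is a surjection $P_A[n]\to B_1$. It is surjective on $H^1$, because $\overline\qq(s)$ has cohomological dimension $1$. So $\xi_1$ is Kummer with algebra $A$. These data, and the equality of classes, descend to $k_0(s)$ for some number field $k_0$. The rest of $(\mathrm K_1)$ follows from \cite{DG}, for every $k\supset k_0$. There are finitely many choices of $M$ and the $C_j$, so $k_0$ may be chosen to depend only on $G$.

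Now apply Proposition \ref{twist} for $j=1,\dots,r$ in turn. Then apply Lemma \ref{abelian} to each abelian normal subgroup of $G$ in turn. We claim that the resulting regular family attains every allowed $\psi=\iota(\delta_\pi)\psi_0$ at every $p\notin S_0$.

If the inertia group lies in an abelian normal subgroup, this follows from Lemma \ref{abelian}, since $\psi_0$ is attained from the start. Suppose instead that it maps onto $C_j$. Write $\iota=\lambda\iota'$, where $\iota'$ and $\lambda$ are the parts of $\iota$ of order dividing $n_j$ and of order prime to $n_j$, respectively. By Proposition \ref{twist}, the homomorphism $\psi'=\iota'(\delta_\pi)\psi_0$ is attained. The map $\lambda$ takes values in $M$ and is equivariant with respect to $\psi'$. So $\psi=\lambda(\delta_\pi)\psi'$ is attained by Lemma \ref{abelian}.

Proposition \ref{two} and Lemma \ref{hit} complete the proof.
\end{proof}

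\begin{proof}[Proof of Theorem \ref{one}]
Apply case a) with $M=[G,G]$. Take $r=1$ and $C_1=IM/M$, or $r=0$ if $I\subset M$.
\end{proof}

In the same way, case b) with $M=[I,G]$ gives the statement about arbitrary finite groups made in the introduction.

\subsection{Example: Groups of class two and abelian-by-cyclic groups}
We prove cases a) and b) of Theorem \ref{all}. If $G$ has class at most $2$, every $x\in G$ lies in the abelian normal subgroup $\langle x\rangle Z(G)$. So with $M=[G,G]$ and $r=0$, every homomorphism at a prime not dividing $|G|$ is allowed.

If $M$ is abelian and $G/M$ is cyclic of prime power order, the non-trivial subgroups of $G/M$ form a chain. With this chain, every homomorphism is allowed. This case includes all dihedral, semidihedral and generalized quaternion groups, and all metacyclic groups of prime power order.

In both cases, the proof of Theorem \ref{main}a) gives a regular family attaining all homomorphisms at all primes not dividing $|G|$. This property passes to direct products: use independent variables for the factors, and then apply Proposition \ref{two}.

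\subsection{Example: Metacyclic groups}
It remains to prove case c) of Theorem \ref{all}. Let $M\trianglelefteq G$ with $M$ and $G/M$ cyclic. Let $N$ be the product of those Sylow subgroups $M_\ell$ of $M$ on which $G$ does not act through an $\ell$-group. Then $N$ has odd order, and $G_0=G/N$ is nilpotent. For each $M_\ell\subset N$, the prime-to-$\ell$ part of $G_0$ acts on $M_\ell$ without non-zero fixed points. Hence $H^2(G_0,N)=0$ and $G=N\rtimes G_0$.

The group $G_0$ is a product of metacyclic groups of prime power order. By the previous example, it has a regular family $\varphi$ attaining all homomorphisms at primes not dividing $|G_0|$. View $\varphi$ as a family for $G$, and form $\varphi'=\eta\varphi$ as in Lemma \ref{abelian}. This family is regular.

Every $\psi:\Gamma_{k_p}\to G$ is the product of a cocycle in $N$ with a homomorphism to $G_0$. It therefore suffices to show that $\eta$ specializes to every class in $H^1(k_p,M_\ell)$, for each $M_\ell\subset N$.

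Let $\lambda:\mu_n\to M_\ell$ be surjective. Its stabilizer is $\Gamma_F$, where $F|k_p$ is the splitting field of $M_\ell^\vee=\Hom(M_\ell,\mu_n)$. By Kummer theory, $\lambda_*H^1(F,\mu_n)=H^1(F,M_\ell)$. By local duality, corestriction from $F$ maps this group onto $H^1(k_p,M_\ell)$ if and only if $H^1(\Gal(F|k_p),M_\ell^\vee)=0$. This vanishing holds because $H^1(\Delta,\zz/\ell^a)=0$ for every $\Delta\le(\zz/\ell^a)^\times$ when $\ell$ is odd \cite[(9.1.4)]{NSW}. Lemma \ref{generic}b) now gives the claim. Proposition \ref{two} and Lemma \ref{hit} finish the proof of Theorem \ref{all}. \qed

\subsection{What remains open}\label{open}
The natural goal is Theorem \ref{all} for all metabelian groups. We have not proved this, even for nilpotency class $3$. By Theorem \ref{main}, every local extension away from $|G|$ is attained by one of finitely many families. What is missing is a single family for inertia groups whose images in $G/M$ are not nested.

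The nesting enters through \eqref{extend}. It provides a lift of all the later groups $\tC_i$ that is invariant under the prescribed Frobenius. For unrelated cyclic subgroups of $G/M$ such a lift need not exist. Finally, our construction gives no control over the residue fields of the branch points. It therefore does not decide Hypothesis (H) of \cite{K}, which requires all of them to be rational.

\end{document}
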